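\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mes}{\operatorname{mes}}

\begin{document}

\title[Differences and polynomials on Gaussian spaces]
{Differences and polynomial approximation in measure on Gaussian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Suppose that a higher order difference of a function on a Gaussian space is small with probability $\delta>0$.
We prove that the function is close to a single polynomial on a set of measure almost $\delta$, with polynomial bounds that do not depend on the dimension.
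We also obtain Whitney's inequality in $L^p(\gamma)$ for all $0<p<\infty$ and apply it to Gaussian Besov classes of arbitrary order.
\end{abstract}

\noindent
Keywords: Gaussian measure, Whitney's inequality, Besov class, measurable polynomial, low-degree test

\noindent
MSC: primary 41A10, 28C20, secondary 46E35, 41A63, 68Q87

\section{Introduction}

This paper is about what the finite differences of a function of infinitely many variables say about the function.
Our starting point is the work of E.D.~Kosov \cite{Kos}, which develops the approach of \cite{BKP}.
There the Besov classes $B^\alpha_{p,\theta}(\gamma)$, $0<\alpha\le1$, over a Gaussian measure $\gamma$ are defined by integration by parts.
For $p>1$ they are then described in terms of the mean first difference
$$
a_{\gamma,p}(f,t)=\Bigl(\iint|f(e^{-t}x+\sqrt{1-e^{-2t}}y)-f(x)|^p\,\gamma(dx)\gamma(dy)\Bigr)^{1/p}.
$$
The proof is linear: the function is smoothed by the Ornstein--Uhlenbeck semigroup.

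On $\mathbb{R}^n$, the basic link between differences of any order and approximation is Whitney's inequality \cite{Wh}.
In its multidimensional form it states that, for a continuous function $f$ on a convex body $K$,
\begin{equation}\label{eq:wh}
\inf_{\deg P\le d}\ \sup_K|f-P|\le w\sup_{x,\,x+(d+1)h\in K}|\Delta_h^{d+1}f(x)|.
\end{equation}
It also holds in $L^p$ for all $p>0$, with constants depending on $n$ (see \cite{DL}).
Yu.A.~Brudnyi and N.J.~Kalton \cite{BK} showed that in the uniform norm the dependence on $n$ cannot be removed.

{\bf Theorem.}
If $K$ is the Euclidean ball in $\mathbb{R}^n$ and $d=2$, then the best constant $w$ in \eqref{eq:wh} has order $\ln(n+1)$.

We show that on a Gaussian space, for approximation in measure, the dimension plays no role.
Moreover, the differences only have to be small with positive probability.

A function on an infinite-dimensional Gaussian space is defined almost everywhere, and a random line leaves the set where it is defined.
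We therefore use the circles $x\cos t+y\sin t$, where $x$ and $y$ are independent with law $\gamma$.
On such a circle a polynomial of degree $d\ge1$ becomes a trigonometric polynomial of degree $d$.
Take the points $x$, $y$ and $2d$ further points of the circle, chosen uniformly.
Let $W_d(f,\varepsilon)$ be the probability that the $2d+2$ values of $f$ at these points are within $\varepsilon$ of the values of some trigonometric polynomial of degree at most $d$.
Equivalently, one normalized divided difference of $f$ is at most $\varepsilon$ in absolute value. Let
$$
Q_d(f,\varepsilon)=\sup_{\deg P\le d}\gamma(|f-P|\le\varepsilon).
$$
Our main result (Theorem \ref{t:main}) is that there is a number $C=C(d)$ such that
\begin{equation}\label{eq:main}
Q_d(f,\eta^{-C}\varepsilon)\ge W_d(f,\varepsilon)-\eta
\end{equation}
for every measurable function $f$, every $\varepsilon>0$ and every $\eta\in(0,1/2]$.
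No integrability or regularity of $f$ is assumed.
The right-hand side cannot be increased by more than a factor depending on $d$ (Remark \ref{r:sharp}).

Inequality \eqref{eq:main} has three consequences.
First, $Q_d(f,\varepsilon)$ and $W_d(f,\varepsilon)$ are bounded by powers of each other (Corollary \ref{c:equiv}).
So agreement with a polynomial on a small set can be detected from a number of values of $f$ that does not depend on the dimension.
Second, a list of at most $\eta^{-C}$ polynomials accounts for all small differences of $f$, up to probability $\eta$ (Theorem \ref{t:list}).
Third, if the difference vanishes with probability $\delta$, then $f$ coincides with a measurable polynomial on a set of measure at least $\delta$ (Corollary \ref{c:exact}).

One step in the proof gives a Gaussian form of \eqref{eq:wh}.
Theorem \ref{t:wh} asserts that, for $0<p<\infty$,
$$
\inf_{\deg P\le d}\|f-P\|_p\le C(d,p)\|\Delta f\|_p,
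$$
where $\Delta$ is a fixed difference on a regular polygon inscribed in the random circle.
It follows that, for all orders and all $p>0$, differences and local polynomial approximations define the same Gaussian Besov classes (Corollary \ref{c:besov}).

The closest earlier results belong to the theory of low-degree testing.
Over large finite fields, theorems of the type \eqref{eq:main} with $\varepsilon=0$ are due to Arora and Sudan \cite{AS} and to Raz and Safra \cite{RS}; see \cite{HKSS} for later work.
Over the reals, tests along lines were studied by Fleming and Yoshida \cite{FY} and by Arora, Bhattacharyya, Fleming, Kelman and Yoshida \cite{ABFKY}.
Those results concern tests that pass with probability close to one.
In the approximate test of \cite{ABFKY}, which allows general distributions, the error is multiplied by $2^{(2n)^{O(d)}}$.
We do not know of an earlier result of the type \eqref{eq:main} for $\mathbb{R}^n$ in the range of small probabilities.

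The finite field proofs use the pairwise independence of the points of a random line.
The points of a Gaussian circle are strongly correlated, and a typical circle may miss a given set of positive measure.
Our substitute is the following observation.
Join the corresponding points of two independent circles by circles.
The resulting torus has the same law when it is shifted along the joining circles.
By the Remez inequality, a linear relation that holds on the first circle must then hold on the second one, up to a polynomial factor in the error.
We use this twice.
The first time it gives a small set on which almost all differences are small.
The second time it extends the function from this set to the whole space.
Hypercontractivity then yields a polynomial.

The use of short lists of candidates and of a random reference object comes from \cite{AS} and \cite{RS}.
Restriction of Gaussian polynomials to circles was used by Kane \cite{Kane}.
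The tail estimate in Section \ref{s:wh} is in the spirit of Fernique's theorem and of good-$\lambda$ inequalities.
We make no attempt to optimize $C(d)$.

In what follows $\gamma$ is the standard Gaussian measure on $X=\mathbb{R}^n$ or $X=\mathbb{R}^\infty$.
Every centered Radon Gaussian measure is linearly isomorphic to one of these (see \cite[Section 3.4]{GM}).
All functions on $X$ are real and Borel.
We write $\mathcal{H}_k$ for the $k$-th Wiener chaos and $\cP_d=\mathcal{H}_0\oplus\dots\oplus\mathcal{H}_d$ for the space of measurable polynomials of degree at most $d$.
The normalized Lebesgue measure on $\TT=\mathbb{R}/2\pi\mathbb{Z}$ is denoted by $\mes$.
The space of real trigonometric polynomials of degree at most $d$ is denoted by $\cT$, and $\|\cdot\|$ is the uniform norm on it.
We set $N=2d+1$ and $m=2d+2$, and assume that $d\ge1$ unless stated otherwise.
The letters $c$ and $C$ stand for positive numbers that depend only on $d$ and may change from line to line.

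\section{Differences along Gaussian circles}\label{s:circ}

In this section we introduce the differences and prove two lemmas on trigonometric polynomials.

\begin{definition}
A \emph{circle} is a pair $z=(z',z'')\in X^2$, identified with the curve
$$
z_t=z'\cos t+z''\sin t,\quad t\in\TT.
$$
A \emph{random circle} has law $\gamma\otimes\gamma$.
\end{definition}

The process $(z_t)$ is stationary, and $z_t$, $z_{t+\pi/2}$ are independent with law $\gamma$.
We need four standard facts; see \cite{GM} for the first three and \cite{CW} for the last one.
If $u\in\mathcal{H}_k$ and $v\in L^2(\gamma)$, then
\begin{equation}\label{eq:mehler}
\EE\, u(z_s)v(z_t)=\cos^k(s-t)\int uv\,d\gamma .
\end{equation}
If $|\cos(s-t)|\le\rho<1$, then hypercontractivity gives
\begin{equation}\label{eq:hyp}
\PP(z_s\in A,\ z_t\in B)\le\bigl(\gamma(A)\gamma(B)\bigr)^{1/(1+\rho)}.
\end{equation}
For $P\in\cP_d$ there is a Borel mapping $z\mapsto P_z\in\cT$ such that $P(z_t)=P_z(t)$ almost surely for every $t$.
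This is clear for cylindrical polynomials and passes to $L^2$-limits.
Finally, the Carbery--Wright inequality states that
\begin{equation}\label{eq:cw}
\gamma(|P|\le\lambda)\le C(\lambda/\|P\|_2)^{1/d},\quad P\in\cP_d\setminus\{0\}.
\end{equation}

\begin{definition}
Let $\Theta=(\theta_1,\dots,\theta_q)$ consist of $q>N$ distinct points of $\TT$.
For $v\in\mathbb{R}^q$ and a function $f$ on $X$ set
$$
[v]_\Theta=\min_{T\in\cT}\max_j|v_j-T(\theta_j)|,
\qquad
\Delta_\Theta f(z)=\bigl[(f(z_{\theta_j}))_{j\le q}\bigr]_\Theta .
$$
\end{definition}

The seminorm $[\cdot]_\Theta$ does not change when $\Theta$ is shifted. By duality,
\begin{equation}\label{eq:dual}
[v]_\Theta=\max\Bigl\{\Bigl|\sum_j c_jv_j\Bigr|:\ \sum_j|c_j|=1,\ \sum_jc_jT(\theta_j)=0\ \text{ for all } T\in\cT\Bigr\}.
\end{equation}
For $q=m$ the vector $(c_j)$ is unique up to sign, and $\Delta_\Theta f$ is the absolute value of a normalized trigonometric divided difference.
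We call points of $\TT$ \emph{$s$-separated} if their pairwise distances are at least $s$.

\begin{lemma}\label{l:remez}
{\rm(i)} If $T\in\cT\setminus\{0\}$, then $\mes(|T|\le\lambda)\le C(\lambda/\|T\|)^{1/(2d)}$.

{\rm(ii)} Let the frequencies of a complex trigonometric polynomial $T$ lie among $k$ consecutive integers, and let $t_1,\dots,t_k$ be $s$-separated.
Then $\|T\|$ and all coefficients of $T$ are bounded by $C(k)s^{1-k}\max_j|T(t_j)|$.
\end{lemma}

\begin{proof}
Write $T(t)=e^{-idt}p(e^{it})$ with $\deg p\le 2d$.
For a root $a=re^{i\varphi}$ of $p$ we have $|e^{it}-a|\ge(1+r)|\sin((t-\varphi)/2)|$.
Hence $|T(t)|$ is at least $\|T\|$ times a product of at most $2d$ such sines.
If $|T(t)|\le\lambda<\|T\|$, one of the sines is at most $(\lambda/\|T\|)^{1/(2d)}$.
This proves the Remez inequality (i).
Assertion (ii) follows from the Lagrange formula with nodes $e^{it_j}$.
\end{proof}

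\begin{definition}
Let $u$ be a measurable function on a subset of $\TT$, and let $0<\tau<1$.
A polynomial $T\in\cT$ is \emph{$\tau$-popular} for $u$ if $\mes(|u-T|<1)>\tau$.
\end{definition}

By Fatou's lemma the popular polynomials form an open subset of $\cT$.
So the existence of a popular polynomial subject to strict inequalities can be checked on a countable dense set.
For this reason the events considered below are Borel.

\begin{lemma}\label{l:list}
There is a number $H=C\tau^{-4d}\ge1$ with the following properties.

{\rm(i)} For every $u$ there is a list of at most $3/\tau$ polynomials such that every $\tau$-popular polynomial is within $H$ of one of them.

{\rm(ii)} Let $u_1,\dots,u_k$ be given, where $k\le m$. Let $\sum_j|c_j|\le1$, $V\in\cT$, $K>0$ and $K'\ge2H$.
Consider the points $r\in\TT$ for which there are $\tau$-popular polynomials $S_j$ for $u_j$ such that $U=V+\sum_jc_jS_j$ satisfies $|U(r)|\le K$ and $\|U\|>K'$.
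These points lie in a set of measure at most $C\tau^{-k}((K+H)/K')^{1/(2d)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:remez} we can choose $H$ so that $\|T-T'\|>H$ implies $\mes(|T-T'|\le2)\le\tau^2/5$.
Suppose that $l=\lceil2/\tau\rceil\le 3/\tau$ popular polynomials are pairwise more than $H$ apart.
Then the union of their sets $\{|u-T|<1\}$ has measure at least $l\tau-l^2\tau^2/10>1$, which is impossible.
So a maximal family of this kind is the required list.

In (ii), replace each $S_j$ by a nearby member of the list for $u_j$.
We get one of at most $(3/\tau)^k$ polynomials $U'$, and $|U'(r)|\le K+H$, $\|U'\|>K'/2$.
It remains to apply Lemma \ref{l:remez} to each of them.
\end{proof}

\section{Whitney's inequality and Besov classes}\label{s:wh}

Here we treat differences that are small with probability close to one.
The case $d=0$ is allowed in this section.
For later use we let the function depend on the node.

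\begin{definition}
Let $\rho=\cos(\pi/(2d+3))$ and $0<s\le1$.
A tuple $\Theta=(\theta_1,\dots,\theta_q)$ is \emph{$s$-admissible} if it is $s$-separated, $2d+3\le q\le4d+3$, and for every $j$ there are at least $N$ indices $i$ with $|\cos(\theta_i-\theta_j)|\le\rho$.
\end{definition}

Fix such a tuple. For $g=(g_1,\dots,g_q)$, where the $g_j$ are functions on $X$, set
$$
\Delta g(z)=\bigl[(g_j(z_{\theta_j}))_{j\le q}\bigr]_\Theta,\qquad h_g(\lambda)=\max_j\gamma(|g_j|>\lambda).
$$
Let $\mathcal{K}$ be the linear space of all $P\in(\cP_d)^q$ with $\Delta P=0$ almost surely.
Then $\Delta(g-P)=\Delta g$ almost surely for $P\in\mathcal{K}$.
In the next two lemmas $K=Cs^{-2d-2}\ge1$ with $C$ sufficiently large.

\begin{lemma}\label{l:L2}
For every $g\in L^2(\gamma)^q$ there is $P\in\mathcal{K}$ with $\max_j\|g_j-P_j\|_2\le K\|\Delta g\|_2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection in $\mathbb{C}^q$ whose kernel consists of the restrictions to $\Theta$ of complex trigonometric polynomials of degree at most $d$.
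It is a real matrix, and $|\Pi v|\le\sqrt q\,[v]_\Theta$ for real $v$.
Let $\zeta^lv$ be the vector with coordinates $e^{il\theta_j}v_j$.
Let $\xi_k$ be a sum of $k$ independent random signs, and set
$$
B_k(v)=\EE|\Pi(\zeta^{\xi_k}v)|^2=\sum_{i,j}\Pi_{ij}\overline{v_i}v_j\cos^k(\theta_i-\theta_j).
$$
Take an orthonormal basis $\{e\}$ of $L^2(\gamma)$ with $e\in\mathcal{H}_{k(e)}$, and write $g=\sum_ev^ee$ with $v^e\in\mathbb{R}^q$.
By \eqref{eq:mehler},
\begin{equation}\label{eq:Bk}
\sum_eB_{k(e)}(v^e)=\EE\bigl|\Pi(g_j(z_{\theta_j}))_{j\le q}\bigr|^2\le q\|\Delta g\|_2^2 .
\end{equation}

For $k\le d$ let $V_k\subset\mathbb{C}^q$ consist of the restrictions of trigonometric polynomials of degree at most $d-k$.
For $k>d$ let $V_k=\{0\}$.
Clearly $B_k=0$ on $V_k$. We claim that
\begin{equation}\label{eq:gap}
\operatorname{dist}(v,V_k)\le Cs^{-2d-2}B_k(v)^{1/2},\quad v\in\mathbb{C}^q,\ k\ge0.
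\end{equation}

First let $k\le d+1$ and put $b=B_k(v)^{1/2}$.
Each $l\in\{-k,-k+2,\dots,k\}$ is a value of $\xi_k$ with probability at least $2^{-k}$.
So there are complex trigonometric polynomials $T_l$ of degree at most $d$ with $|\zeta^lv-T_l|\le Cb$ on $\Theta$.
The frequencies of $e^{2it}T_l-T_{l+2}$ lie among $2d+3$ consecutive integers, and this polynomial is bounded by $Cb$ on $\Theta$.
By Lemma \ref{l:remez}(ii) its coefficients are bounded by $Cs^{-2d-2}b$.
Hence the same kind of bound holds for the coefficients of $e^{ikt}T_{-k}-e^{-ikt}T_k$.
The first term here has no frequencies below $k-d$, and the second has none above $d-k$.
Deleting from the first term all frequencies above $d-k$, we obtain an element of $V_k$ within $Cs^{-2d-2}b$ of $v$.

For $k>d+1$ we have $B_k(v)=\EE B_{d+1}(\zeta^{\xi_{k-d-1}}v)$ and $|\zeta^lv|=|v|$.
So \eqref{eq:gap} follows from the case $k=d+1$.

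Now replace each $v^e$ by its orthogonal projection onto $V_{k(e)}$, which is a real vector.
This gives $P\in(\cP_d)^q$.
The equality in \eqref{eq:Bk} shows that $P\in\mathcal{K}$, and \eqref{eq:Bk} and \eqref{eq:gap} give the required estimate.
\end{proof}

\begin{lemma}\label{l:tail}
Let $\kappa=(1-\rho)/(1+\rho)$. For every $g$ and every $\lambda>0$,
$$
h_g(2K\lambda)\le\PP(\Delta g>\lambda)+Nh_g(\lambda)^{1+\kappa}.
$$
\end{lemma}

\begin{proof}
Fix $j$ and a set $I$ of $N$ indices $i$ with $|\cos(\theta_i-\theta_j)|\le\rho$.
Apply Lemma \ref{l:remez}(ii), with the nodes $\theta_i$, $i\in I$, to the polynomial that attains the minimum in the definition of $\Delta g(z)$. We get
$$
|g_j(z_{\theta_j})|\le K\bigl(\Delta g(z)+\max_{i\in I}|g_i(z_{\theta_i})|\bigr).
$$
So if the left-hand side exceeds $2K\lambda$, then either $\Delta g(z)>\lambda$, or $|g_j(z_{\theta_j})|$ and $|g_i(z_{\theta_i})|$ both exceed $\lambda$ for some $i\in I$.
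It remains to use \eqref{eq:hyp} and the equality $2/(1+\rho)=1+\kappa$.
\end{proof}

\begin{theorem}\label{t:99}
There is $C_0=C_0(d)$ with the following property.
Let $\Theta$ be $s$-admissible, $M>0$ and $0<\beta\le(s/2)^{C_0}$.
If $\PP(\Delta g>M)\le\beta^2$, then there are $P_1,\dots,P_q\in\cP_d$ such that
$$
\gamma(|g_j-P_j|>M/\beta)\le\beta,\quad j=1,\dots,q.
$$
\end{theorem}

\begin{proof}
We show that if $\lambda\ge M/\beta$ and $h_{g-P}(\lambda)\le\beta$ for some $P\in\mathcal{K}$, then $h_{g-P'}(\lambda/2)\le\beta$ for some $P'\in\mathcal{K}$.
This is enough: we start with $P=0$ and a large $\lambda$, and repeat the step until $\lambda<M/\beta$.

We may assume that $P=0$. Let $\Lambda=2K\lambda$ and $\tilde g_j=g_jI_{\{|g_j|\le\Lambda\}}$.
By Lemma \ref{l:tail},
$$
h_g(\Lambda)\le\beta^2+N\beta^{1+\kappa}\le C\beta^{1+\kappa}.
$$
We have $\Delta\tilde g\le\Lambda$ everywhere.
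Outside an event of probability $C\beta^{1+\kappa}$ we have $\Delta\tilde g=\Delta g\le M\le\beta\lambda$.
Hence $\|\Delta\tilde g\|_2\le CK\lambda\beta^{(1+\kappa)/2}$.
Lemma \ref{l:L2} provides $P'\in\mathcal{K}$ with $\|\tilde g_j-P_j'\|_2\le CK^2\lambda\beta^{(1+\kappa)/2}$ for all $j$.
By Chebyshev's inequality,
$$
h_{g-P'}(\lambda/2)\le h_g(\Lambda)+CK^4\beta^{1+\kappa}\le CK^4\beta^{1+\kappa}.
$$
This is at most $\beta$ if $C_0$ is large enough.
\end{proof}

The regular polygon $\Theta_d=(2\pi j/q)_{j=1}^q$ with $q=2d+3$ is $s$-admissible with $s$ depending only on $d$.
The quantity $\Delta_{\Theta_d}f(z)$ is comparable to the absolute value of the single difference $\sum_je^{-2\pi ij(d+1)/q}f(z_{2\pi j/q})$.

\begin{theorem}\label{t:wh}
Let $d\ge0$ and $0<p<\infty$. For every function $f$ on $X$,
$$
(2d+3)^{-1/p}\|\Delta_{\Theta_d}f\|_p\le\inf_{P\in\cP_d}\|f-P\|_p\le C(d,p)\|\Delta_{\Theta_d}f\|_p .
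$$
\end{theorem}

\begin{proof}
The first inequality holds because $\Delta_{\Theta_d}f(z)\le\max_j|(f-P)(z_{2\pi j/q})|$ almost surely.

For the second one, let $A>\|\Delta_{\Theta_d}f\|_p$.
Choose $\beta=\beta(d,p)$ so small that Theorem \ref{t:99} applies and $(2K)^pN\beta^\kappa\le1/2$.
That theorem, with $g=(f,\dots,f)$ and $M=A\beta^{-2/p}$, gives $P\in\cP_d$ such that $h(\lambda):=\gamma(|f-P|>\lambda)\le\beta$ for $\lambda\ge\lambda_0:=M/\beta$.
Lemma \ref{l:tail}, applied to $(f-P,\dots,f-P)$, yields
$$
h(2K\lambda)\le\PP(\Delta_{\Theta_d}f>\lambda)+N\beta^\kappa h(\lambda),\quad\lambda\ge\lambda_0.
$$
So the finite integrals $J(R)=\int_0^Rp\lambda^{p-1}h(\lambda)\,d\lambda$ satisfy
$$
J(R)\le J(2KR)\le(2K)^p(\lambda_0^p+A^p)+J(R)/2 .
$$
Letting $R\to\infty$, we obtain $\|f-P\|_p\le C(d,p)A$.
\end{proof}

We now apply this inequality at every scale.

\begin{definition}
For $t>0$ and $x\in X$ let $f_{x,t}(y)=f(e^{-t}x+\sqrt{1-e^{-2t}}y)$. Set
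$$
a_{p,d}(f,t)^p=\int\|\Delta_{\Theta_d}f_{x,t}\|_p^p\,\gamma(dx),\qquad
e_{p,d}(f,t)^p=\int\inf_{P\in\cP_d}\|f_{x,t}-P\|_p^p\,\gamma(dx).
$$
\end{definition}

Thus $a_{p,d}$ is a modulus of smoothness of order $d+1$, and $e_{p,d}$ is the error of local polynomial approximation.
Applying Theorem \ref{t:wh} to $f_{x,t}$ and integrating in $x$ gives the following result.

\begin{corollary}\label{c:besov}
For all $d\ge0$, $0<p<\infty$ and $t>0$,
$$
(2d+3)^{-1/p}a_{p,d}(f,t)\le e_{p,d}(f,t)\le C(d,p)\,a_{p,d}(f,t).
$$
In particular, for $0<\alpha<d+1$ and $0<\theta\le\infty$, the same Besov class is obtained by requiring $t^{-\alpha/2}a_{p,d}(f,t)$ or $t^{-\alpha/2}e_{p,d}(f,t)$ to belong to $L^\theta((0,1),dt/t)$.
\end{corollary}

\begin{remark}
For $d=0$ the difference is half the oscillation of $f$ over three points with pairwise correlation $(3e^{-2t}-1)/2$.
So for small $t$ the quantity $a_{p,0}(f,t)$ is comparable to $a_{\gamma,p}(f,t')$, where $e^{-t'}$ is this correlation.
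By \cite[Section 4]{Kos}, for $p>1$, $\theta\ge1$, $\alpha<1$ and $f\in L^p(\gamma)$ we recover the classes $B^\alpha_{p,\theta}(\gamma)$.
\end{remark}

\section{Inverse theorems}\label{s:inv}

We now turn to differences that are small only with small probability.
It is convenient to allow $f$ to be defined on a Borel subset of $X$.
An inequality that involves values of $f$ then includes the requirement that these values are defined.

\begin{definition}\label{d:W}
Let $\Theta=(t_1,\dots,t_m)$, where $t_1=0$, $t_2=\pi/2$, and $t_3,\dots,t_m$ are independent and uniform on $\TT$.
Let $z$ be a random circle independent of $\Theta$. Set
$$
W_d(f,\varepsilon)=\PP(\Delta_\Theta f(z)\le\varepsilon),\qquad
Q_d(f,\varepsilon)=\sup_{P\in\cP_d}\gamma(|f-P|\le\varepsilon).
$$
\end{definition}

Fix $\eta\in(0,1/2]$. From now on ``popular'' means $\tau$-popular with $\tau=\eta/8$, and $H$ is the corresponding number from Lemma \ref{l:list}.
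Multiplying $f$ by a constant, we can give $\varepsilon$ any positive value.
We take the value in the next lemma.

\begin{lemma}\label{l:start}
Let $\varepsilon=c\eta^{2d}\le 1$ with $c$ sufficiently small.
Outside an event of probability $\eta/4$, the inequality $\Delta_\Theta f(z)\le\varepsilon$ implies that there is a popular polynomial $T$ for $t\mapsto f(z_t)$ with $|f(z_{t_j})-T(t_j)|<1$ for all $j\le m$.
\end{lemma}

\begin{proof}
With probability at least $1-\eta/8$ the points $t_1,\dots,t_N$ are $c'\eta$-separated, where $c'=c'(d)$.
Let $T$ interpolate the values $f(z_{t_j})$, $j\le N$.
If $\Delta_\Theta f(z)\le\varepsilon$, then Lemma \ref{l:remez}(ii) gives $|f(z_{t_m})-T(t_m)|\le C\eta^{-2d}\varepsilon<1$.
The point $t_m$ is independent of $z$ and $T$.
So the probability that the last inequality holds while $T$ is not popular is at most $\tau=\eta/8$.
\end{proof}

Write $x\sim y$ if the function $r\mapsto f(x\cos r+y\sin r)$ has a popular polynomial $S$ with $|f(x)-S(0)|<1$ and $|f(y)-S(\pi/2)|<1$.
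The substitution $r\mapsto\pi/2-r$ shows that this relation is symmetric.
In the next three lemmas we assume that $\delta:=W_d(f,\varepsilon)>\eta$.
By Lemma \ref{l:start},
\begin{equation}\label{eq:graph}
\gamma\otimes\gamma\,(x\sim y)\ge\delta-\eta/4 .
\end{equation}

The first step is to find sets on which almost all differences are small.
The number $\alpha$ below may be much smaller than the measures of these sets.

\begin{lemma}\label{l:A}
For every $\alpha\in(0,1)$ there are Borel sets $\Psi\subset\TT$ and $A\subset X\times\TT$, with sections $A_t$ contained in the domain of $f$, such that

{\rm(i)} $\mes\Psi\ge c\eta^2$, and $\gamma(A_t)\ge\eta/4$ and $\gamma(A_{t+\pi/2})\ge\delta-3\eta/4$ for $t\in\Psi$;

{\rm(ii)} for a random circle $y$ and independent uniform points $\Theta=(\theta_1,\dots,\theta_m)$,
$$
\PP\bigl(y_{\theta_j}\in A_{\theta_j}\text{ for all }j,\ \Delta_\Theta f(y)>M\bigr)\le\alpha,
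\quad\text{where } M=(\alpha\eta)^{-C}.
$$
\end{lemma}

\begin{proof}
Let $w$ be another independent random circle. Consider the event
$$
\mathcal{E}=\{\Delta_\Theta f(w)\le H+1,\ \ w_{\theta_j}\sim y_{\theta_j}\text{ for all }j,\ \ \Delta_\Theta f(y)>M\}.
$$
We first estimate its probability. Let $(c_j)$ be the vector from \eqref{eq:dual}, which depends only on $\Theta$, and let
$$
u_j(r)=f(w_{\theta_j}\cos r+y_{\theta_j}\sin r).
$$
On $\mathcal{E}$ there are popular polynomials $S_j$ for $u_j$ such that $U=\sum_jc_jS_j$ satisfies $|U(0)|\le H+2$ and $|U(\pi/2)|>M-1$.

For $r\in\TT$ the pair $(w\cos r+y\sin r,\,-w\sin r+y\cos r)$ has the same law as $(w,y)$.
Passing to this pair shifts all the functions $u_j$ by $r$.
We average over $r$ and apply Lemma \ref{l:list}(ii) for fixed $w,y,\Theta$. This gives
$$
\PP(\mathcal{E})\le C\eta^{-m}\Bigl(\frac{2H+2}{M-1}\Bigr)^{1/(2d)}\le\frac{\alpha\eta}{16},
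$$
provided that the exponent in the definition of $M$ is large enough.

Next we choose $w$. Let $D(x)=\gamma\{x':x\sim x'\}$.
By \eqref{eq:graph} and symmetry, the set of pairs $(x,x')$ with
\begin{equation}\label{eq:pairs}
x\sim x',\qquad D(x)\ge\eta/4,\qquad D(x')\ge\delta-3\eta/4
\end{equation}
has measure at least $(\delta-\eta/4)-\eta/4-(\delta-3\eta/4)=\eta/4$.
Let $\Psi^*(w)$ be the set of $t$ for which $(w_t,w_{t+\pi/2})$ satisfies \eqref{eq:pairs}.
Then $\EE\mes\Psi^*(w)\ge\eta/4$, so $\mes\Psi^*(w)\ge\eta/8$ with probability at least $\eta/8$.
On the other hand, $\PP(\mathcal{E}\mid w)>\alpha$ with probability at most $\eta/16$.
Fix $w$ with $\mes\Psi^*(w)\ge\eta/8$ and $\PP(\mathcal{E}\mid w)\le\alpha$.

For each $t\in\Psi^*(w)$ the function $r\mapsto f(w_r)$ has a popular polynomial that is within $1$ of it at $t$ and at $t+\pi/2$.
By Lemma \ref{l:list}(i) there is one polynomial $T\in\cT$ such that the set $\Psi$ of those $t\in\Psi^*(w)$ for which
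$$
|f(w_t)-T(t)|\le H+1,\qquad |f(w_{t+\pi/2})-T(t+\pi/2)|\le H+1
$$
has measure at least $\eta^2/192$.
Set $A_t=\{x:w_t\sim x\}$ for $t\in\Psi\cup(\Psi+\pi/2)$, and $A_t=\varnothing$ otherwise.
Then (i) holds.
If all $\theta_j$ lie in $\Psi\cup(\Psi+\pi/2)$, then $\Delta_\Theta f(w)\le H+1$.
So the event in (ii) is contained in $\mathcal{E}$.
\end{proof}

The second step is to attach a single trigonometric polynomial to each circle.

\begin{lemma}\label{l:fit}
In the situation of Lemma \ref{l:A} there is a Borel mapping $z\mapsto T_z\in\cT$ such that, for a random circle $z$ and an independent uniform point $t$,
\begin{equation}\label{eq:fit}
\PP\bigl(z_t\in A_t,\ |f(z_t)-T_z(t)|>M_1\bigr)\le\alpha_1,
\end{equation}
where $M_1=CM\alpha^{-2}$ and $\alpha_1=C\alpha^{1/m}$.
\end{lemma}

\begin{proof}
Let $\sigma=\alpha^{1/m}$ and $E_z=\{t:z_t\in A_t\}$. If $\mes E_z<\sigma$, set $T_z=0$.
These circles contribute at most $\sigma$ to \eqref{eq:fit}.

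Otherwise, take an auxiliary sequence of independent uniform points, and let $\theta_1,\dots,\theta_N$ be its first $N$ terms that lie in $E_z$.
Let $T_z$ interpolate $f(z_{\theta_j})$ at these nodes.
Given $z$, the nodes are independent and have densities bounded by $1/\sigma$.
So they fail to be $\sigma^2$-separated with probability at most $C\sigma$.
By Lemma \ref{l:A}(ii), the probability that $\mes E_z\ge\sigma$, $t\in E_z$ and $\Delta_{(\theta_1,\dots,\theta_N,t)}f(z)>M$ is at most $\sigma^{-N}\alpha=\sigma$.
In the remaining cases with $t\in E_z$, Lemma \ref{l:remez}(ii) gives
$$
|f(z_t)-T_z(t)|\le CM\sigma^{-4d}\le M_1.
$$
By Fubini's theorem we can fix the auxiliary sequence so that \eqref{eq:fit} holds.
\end{proof}

The third step is to extend $f$ from the sets $A_t$ to the whole space.

\begin{lemma}\label{l:B}
In the situation of Lemma \ref{l:fit} there are an $s$-admissible tuple $\Theta=(\theta_1,\dots,\theta_{2N})$ with $s\ge\eta^C$ and functions $g_1,\dots,g_{2N}$ on $X$ such that
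$$
\PP(\Delta g>M_2)\le\alpha_2,\qquad \gamma(|f-g_1|\le M_1)\ge\delta-3\eta/4-\alpha_2,
$$
where $M_2=M_1\alpha_1^{-2d}$ and $\alpha_2=\eta^{-C}\alpha_1$.
\end{lemma}

\begin{proof}
For $x,x'\in X$ and $t\in\TT$ let $z$ be the circle with $z_{t+r}=x\cos r+x'\sin r$ for all $r$. Set
$$
S(x,x',t;r)=T_z(t+r).
$$
If $x,x',t$ are independent with laws $\gamma,\gamma,\mes$, then $z$ is a random circle independent of $t$.
So \eqref{eq:fit} applies at the point $t+r$ for every fixed $r$.

Take independent random circles $w,y$ and independent uniform points $\theta_1,\dots,\theta_N$.
Put $\theta_{N+j}=\theta_j+\pi/2$ for $j\le N$, and set
$$
S_j(r)=S(w_{\theta_j},y_{\theta_j},\theta_j;r),\qquad V(r)=\bigl[(S_j(r))_{j\le2N}\bigr]_\Theta .
$$
We claim that each of the following events has probability at most $C\alpha_1$:
\begin{align*}
\mathcal{E}_1&=\{w_{\theta_j}\in A_{\theta_j}\text{ for all }j,\ V(0)>2M_1\},\\
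\mathcal{E}_2&=\{V(0)\le2M_1,\ \max\nolimits_rV(r)>M_2\},\\
\mathcal{E}_3&=\{y_{\theta_1}\in A_{\theta_1+\pi/2},\ |f(y_{\theta_1})-S_1(\pi/2)|>M_1\}.
\end{align*}

For $\mathcal{E}_3$ this is \eqref{eq:fit} with $r=\pi/2$.
On $\mathcal{E}_1$ we have $|S_j(0)-T_w(\theta_j)|>2M_1$ for some $j$.
So $f(w_{\theta_j})$ differs by more than $M_1$ from $S_j(0)$ or from $T_w(\theta_j)$, and \eqref{eq:fit} gives $\PP(\mathcal{E}_1)\le4N\alpha_1$.

To treat $\mathcal{E}_2$, fix $r_0\in\TT$ and define $\hat\Theta=\Theta+r_0$ and
$$
\hat w_{t+r_0}=w_t\cos r_0+y_t\sin r_0,\qquad \hat y_{t+r_0}=-w_t\sin r_0+y_t\cos r_0 .
$$
The triple $(\hat w,\hat y,\hat\Theta)$ has the same law as $(w,y,\Theta)$.
For each $j$ it produces the same circle $z$ in the definition of $S_j$.
So it replaces $S_j(r)$ by $S_j(r+r_0)$ and $V(r)$ by $V(r+r_0)$. Consequently,
$$
\PP(\mathcal{E}_2)=\EE\bigl[I_{\{\max V>M_2\}}\mes(V\le2M_1)\bigr].
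$$
By \eqref{eq:dual} there is a polynomial $U=\sum_jc_jS_j\in\cT$ with $|U|\le V$ and $\|U\|=\max V$.
Lemma \ref{l:remez}(i) now gives $\PP(\mathcal{E}_2)\le C(M_1/M_2)^{1/(2d)}=C\alpha_1$.

It remains to choose $w$ and $\Theta$. Let
$$
\Psi_w=\{t\in\Psi:\ w_t\in A_t,\ w_{t+\pi/2}\in A_{t+\pi/2}\}.
$$
Since $w_t$ and $w_{t+\pi/2}$ are independent, Lemma \ref{l:A}(i) gives $\EE\mes\Psi_w\ge b:=c\eta^4$.
Divide $\TT$ into twelve arcs of length $\pi/6$.
By Jensen's inequality, with probability at least $(b/12)^N$ the points $\theta_1,\dots,\theta_N$ lie in $\Psi_w$ and in the same arc.
Set $s=N^{-2}(b/12)^N$.
These points fail to be $s$-separated with probability at most $(b/12)^N/2$.
So the event $\mathcal{G}$ that they lie in $\Psi_w$, lie in one arc and are $s$-separated has probability at least $\eta^C$.

On $\mathcal{G}$ the tuple $\Theta$ is $s$-admissible, because $|\cos(\theta_i-\theta_{N+j})|\le1/2\le\rho$ for $i,j\le N$.
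The event $\mathcal{G}$ depends only on $(w,\Theta)$.
Hence we can fix $(w,\Theta)\in\mathcal{G}$ for which the conditional probability of $\mathcal{E}_1\cup\mathcal{E}_2\cup\mathcal{E}_3$ is at most $\alpha_2$. Set
$$
g_j(x)=S(w_{\theta_j},x,\theta_j;\pi/2).
$$
Then $\Delta g(y)=V(\pi/2)\le M_2$ outside $\mathcal{E}_1\cup\mathcal{E}_2$.
Moreover, $|f-g_1|\le M_1$ on $A_{\theta_1+\pi/2}$ outside a set of measure $\alpha_2$.
Since $\theta_1\in\Psi$, we have $\gamma(A_{\theta_1+\pi/2})\ge\delta-3\eta/4$, and the lemma follows.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
For every $d\ge1$ there is $C=C(d)$ such that
$$
Q_d(f,\eta^{-C}\varepsilon)\ge W_d(f,\varepsilon)-\eta
$$
for every Borel function $f$ on a Borel subset of $X$, every $\varepsilon>0$ and every $\eta\in(0,1/2]$.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon$ is as in Lemma \ref{l:start} and that $\delta=W_d(f,\varepsilon)>\eta$.
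The lower bound for $s$ in Lemma \ref{l:B} does not depend on $\alpha$.
So we can first choose $\beta=\eta^{C_1}$ with $\beta\le(s/2)^{C_0}$ and $\beta\le\eta/8$, and then choose $\alpha=\eta^{C_2}$ with $\alpha_2\le\beta^2$.
The exponents $C_1$ and $C_2$ depend only on $d$.
Thus $M_1$ and $M_2/\beta$ are bounded by $\eta^{-C}$.

Theorem \ref{t:99}, applied to the functions from Lemma \ref{l:B}, gives $P\in\cP_d$ with $\gamma(|g_1-P|>M_2/\beta)\le\beta$. Therefore
$$
\gamma(|f-P|\le M_1+M_2/\beta)\ge\delta-3\eta/4-\beta^2-\beta\ge\delta-\eta .
$$
Since $\varepsilon=c\eta^{2d}$, we have $M_1+M_2/\beta\le\eta^{-C}\varepsilon$ with a larger $C$.
\end{proof}

\begin{corollary}\label{c:equiv}
For every $f$ and every $\varepsilon>0$,
$$
Q_d(f,\varepsilon)\ge\bigl(W_d(f,\varepsilon)/2\bigr)^{C},\qquad
W_d(f,\varepsilon)\ge\bigl(Q_d(f,\varepsilon)^2/2\bigr)^{2d+1}.
$$
\end{corollary}

\begin{proof}
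Apply Theorem \ref{t:main} with $\eta=W_d(f,\varepsilon)/2$.
Cover $[-\eta^{-C}\varepsilon,\eta^{-C}\varepsilon]$ by at most $2\eta^{-C}$ intervals of length $2\varepsilon$.
Adding the midpoint of a suitable interval to the polynomial gives the first inequality.

For the second one, let $E=\{|f-P|\le\varepsilon\}$ and $b=\gamma(E)$.
The points $z_0$ and $z_{\pi/2}$ both lie in $E$ with probability $b^2$.
By stationarity, the probability that $z_0\in E$ and $\mes\{t:z_t\in E\}<b^2/2$ is at most $b^2/2$.
So all $m$ points lie in $E$ with probability at least $(b^2/2)^{2d+1}$, and then $\Delta_\Theta f(z)\le\varepsilon$ almost surely.
\end{proof}

The next theorem says that piecewise polynomial behavior is the only source of small differences.

\begin{theorem}\label{t:list}
Let $f$ be a function on $X$, let $\varepsilon>0$ and $\eta\in(0,1/2]$.
There are $P_1,\dots,P_L\in\cP_d$, where $L\le\eta^{-C}$, such that the following holds with probability at least $1-\eta$ for $z$ and $\Theta$ as in Definition \ref{d:W}:
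if $\Delta_\Theta f(z)\le\varepsilon$, then for some $i$
$$
|f(z_{t_j})-P_i(z_{t_j})|\le\eta^{-C}\varepsilon,\quad j=1,\dots,m.
$$
\end{theorem}

\begin{proof}
Let $\varepsilon$ be as in Lemma \ref{l:start}. We choose the polynomials one at a time.
Let $E$ be the set where $|f-P_i|>\varepsilon$ for all polynomials chosen so far.
If $W_d(f|_E,\varepsilon)\ge\eta/4$, then Corollary \ref{c:equiv} gives a new polynomial that is within $\varepsilon$ of $f$ on a subset of $E$ of measure at least $\eta^C$.
So the process stops after $L\le\eta^{-C}$ steps, with $W_d(f|_E,\varepsilon)<\eta/4$.

Hence, outside an event of probability $\eta/2$, the inequality $\Delta_\Theta f(z)\le\varepsilon$ has two consequences.
There is a popular polynomial $T$ as in Lemma \ref{l:start}, and $|f(z_{t_j})-P_i(z_{t_j})|\le\varepsilon\le1$ for some $i$ and $j$.
Together they give $|T(t_j)-(P_i)_z(t_j)|<2$.

Fix $i$ and $j$. Consider the event that some popular $T$ satisfies the last inequality and $\|T-(P_i)_z\|>M$.
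By stationarity, its probability does not change if $t_j$ is replaced by an independent uniform point.
By Lemma \ref{l:list}(ii) with $V=-(P_i)_z$, this probability is at most $C\eta^{-1}((H+2)/M)^{1/(2d)}$.
For a suitable $M\le\eta^{-C}$ the sum over $i$ and $j$ is at most $\eta/2$.
Outside all these events we have $|f-P_i|\le M+1$ at the $m$ points, which proves the theorem.
\end{proof}

We next consider differences that vanish exactly.

\begin{corollary}\label{c:exact}
For every function $f$ on $X$ there is $P\in\cP_d$ with $\gamma(f=P)\ge W_d(f,0)$.
\end{corollary}

\begin{proof}
Let $\delta=W_d(f,0)>0$.
Theorem \ref{t:main}, with $\eta$ and $\varepsilon$ small, gives $P_k\in\cP_d$ such that the sets $E_k=\{|f-P_k|\le1/k\}$ have measure at least $\delta-1/k$.
We consider only $k\ge2/\delta$.
As in the proof of Lemma \ref{l:list}, among any $\lceil4/\delta\rceil$ of these sets there are two whose intersection has measure at least $\delta^2/20$.
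By Ramsey's theorem there is an infinite subsequence in which every pair has this property.
Along it, \eqref{eq:cw} gives $\|P_k-P_l\|_2\le C\delta^{-2d}/k$ for $l>k$.
So a further subsequence converges almost everywhere to some $P\in\cP_d$.
The upper limit of the corresponding sets $E_k$ has measure at least $\delta$, and $f=P$ almost everywhere on it.
\end{proof}

\begin{remark}\label{r:sharp}
The measure of the set in Theorem \ref{t:main} has the right order.
On $\mathbb{R}^n$ let $f=iR$ on the convex cone where the $i$-th coordinate is the largest one.
If $z_0$ and $z_{\pi/2}$ lie in the same cone, then so does $z_t$ for $0\le t\le\pi/2$.
Hence $W_d(f,0)\ge4^{-2d}/n$.
Now fix any $\lambda>0$.
Suppose that $|f-P|\le\lambda$ on subsets of measure at least $n^{-2}$ of two different cones.
Then \eqref{eq:cw} gives $R\le Cn^{2d}\lambda$.
So $Q_d(f,\lambda)\le2/n$ when $R$ is large.

The same function shows why Definition \ref{d:W} includes two independent points.
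An arc of length $(\ln n)^{-2}$ of a random circle lies in one cone with probability bounded away from zero.
If all $m$ nodes were chosen uniformly, the difference would therefore vanish with probability at least $c(\ln n)^{-C}$, and Corollary \ref{c:equiv} would fail.
\end{remark}

\end{document}
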